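# Disclosure and Private Information in Robust Contracting with Career Concerns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gan and Li find the cheapest bonus policy that makes a career-concerned worker exert effort in every equilibrium. Their main theorem assumes that the labor market learns nothing about his contract and that he knows nothing about his ability. We remove each assumption in turn. When the employer can report on the contract, we obtain her least cost in closed form for every continuous market valuation. Under strategic uncertainty, this cost is strictly below theirs unless career incentives are nondecreasing in expected effort. A uniform bonus always attains it in the limit, and we determine exactly when no other policy does. When instead the worker has private information, strategic uncertainty is equivalent to pay dispersion for any finite number of types. Finding the least cost is then NP-hard, even if pay is proportional to expected ability and abler workers are more productive.

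## 1 Introduction

The reputational reward for success depends on how hard the market thinks a worker tried. An employer who counts on this reward may therefore face an equilibrium in which the market expects little effort and the worker supplies little. Gan and Li (2026) show how to exclude such equilibria at least cost. The employer draws bonuses privately from a dispersed distribution. Workers with large bonuses establish a floor on expected effort, and the resulting career incentives persuade the others.

Their paper leaves two questions open. First, what is optimal if the employer can tell the market something about individual contracts? They solve the cases of complete privacy and complete transparency, and discuss intermediate cases informally. Second, what is optimal if the worker has private information with more than two types? They solve the two-type case and explain why its greedy solution may fail to extend.

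Our main result, Theorem 1, answers the first question. Let $D(q)$ be the career reward for success when the market expects work with probability $q$, and let $\lambda$ be the normalized cost of work. The least expected bonus without reports and the least expected bonus with optimal reports are, respectively,

$$
\lambda-\int_0^1\min_{q'\ge q}D(q')\,dq
\qquad\text{and}\qquad
\lambda-\min_{q\in[0,1]}\frac1{1-q}\int_q^1D(q')\,dq'.
$$

The first expression is Gan and Li's. We prove the second for every continuous $D$. Under strategic uncertainty it is strictly smaller unless $D$ is nondecreasing.

Reports also change the prediction about inequality. The employer can approach the optimum while paying almost everyone the same bonus. Outside an explicit class of environments, she must do so. When career incentives after both outcomes rise with expected effort, the optimal policies are exactly the mean-preserving contractions of Gan and Li's policy.

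We then turn to the second question, without reports. Proposition 4 gives a variational formula for the least cost. It also extends the equivalence between strategic uncertainty and dispersion to every continuous valuation. One would like, in addition, an explicit rule for the optimal policy, as with one or two types. Theorem 2 shows that no efficiently computable rule delivers even the optimal cost, unless P = NP.

*Outline.* Section 2 sets up the model, and Section 3 recalls the benchmarks. Section 4 solves the problem with reports, and Section 5 draws implications. Section 6 treats richer effort choices and informed workers. Proofs are collected in the Appendix.

**Literature review.** The environment is Gan and Li's. It builds on Holmström (1999) and on the multiplicity identified by Dewatripont, Jewitt and Tirole (1999). The objective of unique implementation follows Segal (2003) and Winter (2004). Halac, Lipnowski and Rappoport (2024) study a related problem with hidden types.

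Theorem 1 is closest to work on the joint design of transfers and information. Halac, Lipnowski and Rappoport (2021) show that uncertainty about ranks removes discrimination in teams. Morris, Oyama and Takahashi (2022, 2024) characterize implementation through potentials. Those papers assume supermodularity, and the monotone case of our formula is a counterpart of their results. Our contribution is the case of arbitrary externalities. Using a potential maximizer for the lower bound follows Monderer and Shapley (1996) and Ui (2001). Overlapping signals are familiar from Rubinstein (1989) and Frankel, Morris and Pauzner (2003).

Our uniqueness proof adapts an idea from coding theory. Yedla, Jian, Nguyen and Pfister (2014) couple copies of a monotone recursion through sliding windows and compare a fixed point with its shift. We use that comparison, with declining weights that make monotonicity unnecessary.

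## 2 Model

**Setup.** An employer (she) contracts with a worker (he). Both are risk neutral. His ability $k$ lies in a finite set and has full-support prior $\mu^0$. Until Section 6.2, nobody observes it. Shirking is free and yields success with probability $p_{0k}$. Working costs $c>0$ and adds $p_k>0$ to this probability. Under the prior, each outcome has positive probability after each action. Write $\lambda=c/\mathbb E_0[p_k]$.

**Career concerns.** A market with posterior $\mu$ pays the worker $v(\mu)$, where $v$ is continuous and nonnegative.

**Incentive scheme.** The employer publicly commits to a *scheme* with three parts:

- a random offer $m$, independent of ability and seen only by the worker;
- a success bonus $b(m)\ge0$, with finite mean;
- probabilities $\pi_x(s\mid m)$ of sending the market a report $s$, from a countable set, after outcome $x\in\{0,1\}$.

The distribution of $b(m)$ is the scheme's *incentive policy*. Gan and Li's main model is the case of a single report. As there, the worker does not choose among contracts.

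**Timing and equilibrium.** The worker sees $m$ and privately chooses his action. The market sees the outcome and the report, updates, and pays him. In equilibrium, beliefs follow Bayes' rule and the worker acts optimally at almost every offer.

**Robustness.** A scheme *fully implements* work if it has an equilibrium and the worker works with probability one in every equilibrium. The employer's cost is then proportional to $\mathbb E[b]$.

**Definition 1.** The *least expected bonus* is the infimum of $\mathbb E[b]$ over fully implementing schemes. A policy is *robustly optimal* if it is the weak limit of the policies of fully implementing schemes whose expected bonuses converge to this infimum.

## 3 Strategic Uncertainty

**Career value.** If the market expects work with probability $q$, its posteriors after success and failure are

$$
\overline\mu_k(q)\propto\mu^0_k(p_{0k}+qp_k),\qquad
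\underline\mu_k(q)\propto\mu^0_k(1-p_{0k}-qp_k).
$$

Set $D_1(q)=v(\overline\mu(q))$ and $D_0(q)=-v(\underline\mu(q))$. The *career value* is the continuous function $D=D_0+D_1$. Like Gan and Li, we assume $\max D<\lambda$.

**Benchmark contracts.** The bonus $\underline b=\lambda-D(1)$ is the smallest that makes work an equilibrium. The bonus $\overline b=\lambda-\min D$ is the infimum of the deterministic bonuses that fully implement work without reports. *Strategic uncertainty is present* if $\underline b<\overline b$.

Let $D^\uparrow(q)=\min_{q'\ge q}D(q')$. In quantile form, the result we build on reads as follows.

**Benchmark (Gan and Li, Theorem 1).** *Without reports, the unique robustly optimal policy $F^{GL}$ is the distribution of $\lambda-D^\uparrow(U)$, with $U$ uniform on $[0,1]$. Its support is $[\underline b,\overline b]$, and its mean is $b^{GL}=\lambda-\int_0^1D^\uparrow$.*

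## 4 Optimal Incentive Scheme

### 4.1 An Auxiliary Problem

Fix a scheme, and let $h(m)\in[0,1]$ be the worker's probability of shirking. Write $\pi_x(s)=\mathbb E[\pi_x(s\mid m)]$, discard pairs $(x,s)$ with $\pi_x(s)=0$, and define

$$
r_{xs}(h)=\frac{\mathbb E[\pi_x(s\mid m)h(m)]}{\pi_x(s)}.
$$

By Bayes' rule, the posterior after $(1,s)$ is $\overline\mu(1-r_{1s})$, and the posterior after $(0,s)$ is $\underline\mu(1-r_{0s})$. The worker's gain from working, divided by $\mathbb E_0[p_k]$, is therefore

$$
g_h(m)=b(m)-\lambda+\sum_{x,s}\pi_x(s\mid m)\,D_x\bigl(1-r_{xs}(h)\bigr).
$$

The strategy $h$ is an equilibrium if and only if, almost surely, $h(m)$ minimizes $z\,g_h(m)$ over $z\in[0,1]$.

These gains are the gradient of the *potential*

$$
\Lambda(h)=\mathbb E[(b-\lambda)h]+\sum_{x,s}\pi_x(s)\int_{1-r_{xs}(h)}^1D_x(q)\,dq. \tag{1}
$$

Full work has $\Lambda(0)=0$. Consider the constraint

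$$
\Lambda(h)\ge0\quad\text{for every strategy }h. \tag{P}
$$

**Proposition 1.** *(a) Every fully implementing scheme satisfies (P). (b) If a scheme satisfies (P), its policy is the limit, weakly and in mean, of the policies of fully implementing schemes.*

The employer's problem thus reduces to minimizing $\mathbb E[b]$ subject to (P). Part (b) is the substantial direction, because a scheme satisfying (P) may have many bad equilibria. The proof removes them by adding information at vanishing cost.

### 4.2 Main Result

Define the *average career value* by

$$
A(q)=\frac1{1-q}\int_q^1D(q')\,dq'\quad(q<1),\qquad A(1)=D(1).
$$

**Theorem 1.**

*(i) The least expected bonus is*

$$
b^*=\lambda-\min_{q\in[0,1]}A(q),
$$

*and the policy degenerate at $b^*$ is robustly optimal.*

*(ii) A nondegenerate robustly optimal policy exists if and only if*

$$
D(0)<A(0)<A(q)\quad\text{for all }q\in(0,1]. \tag{2}
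$$

*Otherwise, the policy degenerate at $b^*$ is the unique robustly optimal policy.*

*(iii) We have $\underline b\le b^*\le b^{GL}$. If strategic uncertainty is present, then $b^*=b^{GL}$ if and only if $D$ is nondecreasing.*

The schemes that approach $b^*$ are finite and simple. The employer draws a *grade* $j\in\{1,\dots,L\}$, with lower grades more likely. She then draws a *rank* uniformly from $\{j-n+1,\dots,j\}$. The worker sees his rank, and the market sees his grade. The rare workers with nonpositive rank receive a bonus that makes work dominant. All others receive slightly more than $b^*$.

The lower bound allows reports to depend on the outcome, but these schemes do not use that freedom. Ranks can also be encoded in arbitrarily small bonus differences, so that the report is just a noisy signal of the bonus.

For intuition, suppose that $D$ dips at some high $q$. Without reports, the market holds a single belief, and every bonus used to push expected effort up to $q$ must withstand that dip. With overlapping grades, a worker is unsure which belief he will meet. Neighboring ranks tie these beliefs together in equilibrium, so the dip is averaged with the career values above it.

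## 5 Interpretations and Implications

**Skill-effort complementarity.** Gan and Li's complementarity condition makes both $D_0$ and $D_1$ nondecreasing (see the proof of their Proposition 3). In that case we can list all optimal policies.

**Proposition 2.** *If $D_0$ and $D_1$ are nondecreasing, the robustly optimal policies are exactly the mean-preserving contractions of $F^{GL}$.*

Here their policy remains optimal against every disclosure scheme. It is also the most unequal of the optimal policies.

**Nonmonotone career values.** Strict savings arise in ordinary examples. Take two equally likely abilities, with $p_{0L}=0.1$, $p_{0H}=0.3$, $p_L=p_H=0.6$, $v(\mu)=\mu_H$ and $\lambda=1$. Then

$$
D(q)=\frac{0.05}{(0.2+0.6q)(0.8-0.6q)}.
$$

The policy $F^{GL}$ has support $[0.6875,0.8]$ and mean about $0.7845$. With reports, $b^*\approx0.7772$. Since $D(0)>A(0)$, the unique robustly optimal policy pays this amount to everyone.

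**The price of robustness.** Without reports, robustness is free exactly when $D(q)\ge D(1)$ for all $q$. With reports, it is free exactly under the weaker condition that $A(q)\ge D(1)$ for all $q$.

## 6 Extensions

### 6.1 Effort Levels

Let the worker choose $a\in[0,1]$ at cost $\mathbb E_0[p_k]\,C(a)$ and succeed with probability $p_{0k}+ap_k$. Assume that $C$ is convex and Lipschitz, with $C'(1^-)>D(1)$. The employer wants $a=1$ in every equilibrium.

**Proposition 3.** *With reports, the least expected bonus is*

$$
\sup_{q<1}\frac{C(1)-C(q)-\int_q^1D}{1-q},
$$

*and the policy degenerate at this level is robustly optimal.*

### 6.2 Informed Worker

Return to binary effort, and rule out reports. The worker now observes a signal $t$ about his ability, from a finite set $T$. A single signal gives Gan and Li's main model, and $t=k$ gives their informed worker.

Type $t$ has effective cost $\lambda_t=c/\mathbb E_0[p_k\mid t]$. As in their analysis, these costs are distinct. The career value $D(q)$ is now a continuous function of the profile $q\in[0,1]^T$ of working probabilities. Let $\omega$ be its modulus of continuity in the sup norm, and assume $\max D<\min_t\lambda_t$.

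**Analysis.** For a policy $F$, let $\Gamma(F)$ be the set of pairs $(d,q)\in\mathbb R\times[0,1]^T$ such that

$$
\Pr\nolimits_F(b+d>\lambda_t)\le q_t\le\Pr\nolimits_F(b+d\ge\lambda_t)\quad\text{for all }t.
$$

Equilibria are the points of $\Gamma(F)$ with $d=D(q)$. Define the *shortfall*

$$
e(F)=\sup\{d-D(q):(d,q)\in\Gamma(F),\ q\ne\mathbf 1\}.
$$

Let $Q^{t,z}$ be the profile in which type $t$ works with probability $z$, types with lower cost work, and the rest shirk. The benchmark bonuses become

$$
\underline b=\max_t\lambda_t-D(\mathbf 1),\qquad
\overline b=\max_{t,\;z\in[0,1]}\bigl[\lambda_t-D(Q^{t,z})\bigr].
$$

**Proposition 4.**

*(i) The least expected bonus is $b^\dagger=\inf_F\{\mathbb E_F[b]+e(F)\}$, and a robustly optimal policy exists. Restricting $F$ to $n$ equally likely bonuses raises this infimum by at most $\omega(1/n)$.*

*(ii) If $\underline b=\overline b$, the unique robustly optimal policy is degenerate at $\underline b$. If $\underline b<\overline b$, every robustly optimal policy is nondegenerate.*

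With one type, $e(F)\le0$ says that $F$ first-order stochastically dominates $F^{GL}$, which recovers the benchmark. Part (ii) removes the quasi-concavity assumption from Gan and Li's Proposition 11.

The infimum in (i) cannot in general be evaluated efficiently, unless P = NP.

**Theorem 2.** *Given rational primitives and a rational number $B$, it is NP-hard to decide whether $b^\dagger\le B$. This remains true when all of the following hold:*

- *the worker observes his ability $k\in\{0,\dots,\bar k\}$;*
- *$v$ is proportional to expected ability;*
- *$p_k$ is strictly increasing and $p_{0k}$ is nondecreasing in $k$;*
- *$D$ is monotone in each coordinate.*

Thus linear pay, assortativeness and Gan and Li's quasi-concavity assumption together do not make the problem tractable.

**What remains open.** The reduction uses a growing number of types, so it does not exclude an explicit solution for, say, three. We also do not solve the model that combines reports with private information about ability.

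## Appendix A

### A.1 Proof of Proposition 1

In A.1–A.3, $\omega$ is the sum of the moduli of continuity of $D_0$ and $D_1$. For any strategies $h,h'$ and each outcome $x$,

$$
|r_{xs}(h')-r_{xs}(h)|\le\|h'-h\|_\infty,\qquad
\sum_s\pi_x(s)|r_{xs}(h')-r_{xs}(h)|\le\mathbb E|h'-h|.
$$

Expanding each integral in (1) to first order therefore gives

$$
\bigl|\Lambda(h')-\Lambda(h)-\mathbb E[g_h(h'-h)]\bigr|
\le\omega(\|h'-h\|_\infty)\,\mathbb E|h'-h|. \tag{3}
$$

*Step 1: necessity.* The set of strategies is weak\* compact in $L^\infty$. The term $\mathbb E[(b-\lambda)h]$ and each $r_{xs}$ are weak\* continuous, and the series in (1) converges uniformly. Hence $\Lambda$ has a minimizer $h$.

Applying (3) along the segment from $h$ to any $h'$ gives $\mathbb E[g_h(h'-h)]\ge0$. Taking $h'=\mathbf 1\{g_h<0\}$ shows that $h$ is an equilibrium. So every scheme has an equilibrium. Under full implementation, $h=0$ almost surely and $\min\Lambda=0$. This proves (a).

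*Step 2: construction.* Take a scheme satisfying (P). Below, $\Lambda$, $g$ and $\mathbb E$ refer to this original scheme. Fix $\kappa>0$ and an integer $N$. Choose $n$ with $2\omega(1/n)<\kappa/N$, and set

$$
L=Nn,\qquad \alpha_j=\frac{2(L+1-j)^+}{L(L+1)}\quad(j\ge1).
$$

These weights sum to one, are nonincreasing, and satisfy

$$
\alpha_i-\alpha_{i+n}\ge\alpha_i/N\qquad(1\le i\le L). \tag{4}
$$

Independently of $m$, draw grade $j$ with probability $\alpha_j$, and then draw rank $i$ uniformly from $\{j-n+1,\dots,j\}$. The new offer is $(m,i)$ and the new report is $(s,j)$. The bonus is $b(m)+\kappa$ if $i\ge1$, and $\lambda+\max v+1$ if $i\le0$.

The latter bonus makes work strictly dominant. It is offered with probability at most $\sum_{j\le n}\alpha_j<2/N$. As $\kappa\to0$ and $N\to\infty$, the new policy therefore converges to the original one, weakly and in mean.

*Step 3: uniqueness.* Take an equilibrium of the new scheme, and let $h_i(m)$ be the shirking probability at $(m,i)$. We have $h_i=0$ for $i\le0$. Write

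$$
H_i=\mathbb E[h_i],\qquad
\bar h_j=\frac1n\sum_{i=j-n+1}^jh_i,\qquad
\ell_j=\Lambda(\bar h_j)+\kappa\,\mathbb E[\bar h_j].
$$

Then $\ell_0=0$, and (P) gives $\ell_j\ge\kappa\,\mathbb E[\bar h_j]$.

After outcome $x$ and report $(s,j)$, the market uses the shirking rate $r_{xs}(\bar h_j)$. A worker of rank $i\ge1$ assigns probability proportional to $\alpha_j$ to each grade $j\in\{i,\dots,i+n-1\}$. He weakly prefers $h_i$ to $h_{i-1}$, so

$$
\sum_{j=i}^{i+n-1}\frac{\alpha_j}{n}\,
\mathbb E\bigl[(\kappa+g_{\bar h_j})(h_{i-1}-h_i)\bigr]\ge0.
$$

Summing over $i=1,\dots,L$ yields

$$
\sum_{j=1}^L\alpha_j\,
\mathbb E\bigl[(\kappa+g_{\bar h_j})(\bar h_{j-1}-\bar h_j)\bigr]\ge0.
$$

Since $\bar h_{j-1}-\bar h_j=(h_{j-n}-h_j)/n$, inequality (3) implies

$$
0\le\sum_{j=1}^L\alpha_j(\ell_{j-1}-\ell_j)
+\frac{\omega(1/n)}n\sum_{j=1}^L\alpha_j(H_j+H_{j-n}). \tag{5}
$$

The last sum is at most $2\sum_i\alpha_iH_i$. For the first sum, summation by parts and (4) give

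$$
-\sum_{j=1}^L(\alpha_j-\alpha_{j+1})\ell_j
\le-\frac\kappa n\sum_{i=1}^L(\alpha_i-\alpha_{i+n})H_i
\le-\frac{\kappa}{nN}\sum_{i=1}^L\alpha_iH_i.
$$

Thus $0\le\bigl(2\omega(1/n)-\kappa/N\bigr)\sum_i\alpha_iH_i$, which forces every $H_i$ to vanish. This proves (b).

Changing each rank's bonus by at most $\delta$ adds at most $2\delta\sum_iH_i$ to the right side of (5). The conclusion therefore survives for small $\delta$, which justifies encoding ranks in bonuses. ∎

### A.2 Proof of Theorem 1 and Proposition 2

*Part (i).* In any scheme, a constant strategy $h\equiv r$ has $r_{xs}=r$ for all $x,s$. Hence

$$
\Lambda(r)=r\bigl(\mathbb E[b]-\lambda+A(1-r)\bigr). \tag{6}
$$

By Proposition 1(a) and the continuity of $A$, full implementation requires $\mathbb E[b]\ge b^*$. Conversely, the scheme with one offer, bonus $b^*$ and one report has only constant strategies. It satisfies (P) by (6), so Proposition 1(b) applies.

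*Part (ii).* Suppose that (2) fails. We first find a minimizer $q$ of $A$ with $D(q)=A(q)$. For $q<1$ we have $A'(q)=(A(q)-D(q))/(1-q)$, so any minimizer in $(0,1]$ will do. If $0$ is the only minimizer, then $A'(0)\ge0$, and the failure of (2) gives $D(0)=A(0)$.

Put $r=1-q$. In any scheme, $g_r=b-b^*$ and $\Lambda(r)=r(\mathbb E[b]-b^*)$. If $r<1$, apply (P) and (3) to the strategy $r+\varepsilon\mathbf 1\{b<b^*\}$. For small $\varepsilon>0$, every fully implementing scheme satisfies

$$
\mathbb E(b^*-b)^+\le\frac{\mathbb E[b]-b^*}{\varepsilon}+\omega(\varepsilon).
$$

If $r=1$, the strategy $1-\varepsilon\mathbf 1\{b>b^*\}$ gives the same bound for $\mathbb E(b-b^*)^+$. In either case, $\mathbb E[b]\to b^*$ implies $\mathbb E|b-b^*|\to0$. So the robustly optimal policy is unique.

Now suppose that (2) holds, so $b^*=\lambda-A(0)$. Offer $b^*+\eta$ and $b^*-\eta$ with equal probability, and use one report. With $r=\mathbb E[h]$,

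$$
\Lambda(h)\ge r\bigl(A(1-r)-A(0)\bigr)-\eta\min\{r,1-r\}.
$$

The ratio of the first term to $\min\{r,1-r\}$ is continuous and positive on $(0,1)$. Its limits at $0$ and $1$ are $A(1)-A(0)$ and $A(0)-D(0)$, both positive. Hence (P) holds for small $\eta>0$, and this nondegenerate policy is robustly optimal.

*Part (iii).* Since $A(1)=D(1)$, we have $b^*\ge\underline b$. Since $D^\uparrow\le D$ and $D^\uparrow$ is nondecreasing,

$$
A(q)\ge\frac1{1-q}\int_q^1D^\uparrow\ge\int_0^1D^\uparrow,
$$

where the middle term at $q=1$ is $D(1)$. This gives $b^*\le b^{GL}$.

Under strategic uncertainty, $D^\uparrow$ is nonconstant, so the second inequality is strict for $q>0$. Thus $b^*=b^{GL}$ if and only if $\int_0^1D=\int_0^1D^\uparrow$. By continuity, this means $D=D^\uparrow$, that is, $D$ is nondecreasing. ∎

*Proposition 2.* Each function $r\mapsto\int_{1-r}^1D_x$ is now concave. With $r=\mathbb E[h]$, Jensen's inequality gives

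$$
\Lambda(h)\le\mathbb E[(b-\lambda)h]+\int_{1-r}^1D,
$$

with equality if there is one report. Given $r$, the right side is minimized by shirking at the lowest bonuses. For a scheme with policy $F$, constraint (P) therefore implies

$$
\int_0^rF^{-1}(z)\,dz\ge\int_0^r[\lambda-D(1-z)]\,dz
=\int_0^r(F^{GL})^{-1}(z)\,dz
\quad\text{for all }r. \tag{7}
$$

With one report, (7) is equivalent to (P).

Inequality (7) passes to weak limits for $r<1$, and then extends to $r=1$. By Fatou's lemma, a robustly optimal policy has mean at most $b^*=b^{GL}$. So it satisfies (7) with equality at $r=1$, which makes it a mean-preserving contraction of $F^{GL}$. The converse follows from Proposition 1(b). ∎

### A.3 Proof of Proposition 3

Let $h$ be one minus mean effort. Beliefs depend only on $h$, and by convexity the mean of a mixed best response is a best response. Put $G(h)=C(1-h)-C(1)$. Replace $-\lambda h$ by $G(h)$ in (1), and delete $-\lambda$ from $g_h$. The worker now minimizes $z\,g_h+G(z)$, and (3) holds for $\Lambda(h)-\mathbb E[G(h)]$.

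In Step 1 of A.1, the term $\mathbb E[G(h)]$ is convex and $L^1$-continuous, hence weak\* lower semicontinuous. So a minimizer exists, and the convexity of $G$ makes it an equilibrium.

In Step 2, give nonpositive ranks a bonus above $\operatorname{Lip}(C)+\max v$.

In Step 3, the worker's optimality condition gains the term $G(h_{i-1})-G(h_i)$ inside the expectation. Inequality (5) then holds with $\ell_j$ replaced by

$$
\ell_j+\frac1n\sum_{i=j-n+1}^j\mathbb E[G(h_i)]-\mathbb E[G(\bar h_j)].
$$

This expression vanishes at $j=0$ and is at least $\ell_j$ by Jensen's inequality. The rest of the step is unchanged, so Proposition 1 holds.

Constant strategies have $\Lambda(r)=r\,\mathbb E[b]+G(r)+\int_{1-r}^1D$. The result follows as in Theorem 1(i). ∎

### A.4 Proof of Proposition 4

*Step 1: shifting a policy.* Let $b_0=\min\operatorname{supp}F$ and $d^+=\max_t\lambda_t-b_0$. Points of $\Gamma(F)$ with $q\ne\mathbf 1$ have $d\le d^+$, and they accumulate at $(d^+,\mathbf 1)$. Hence $e(F)$ is finite and

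$$
e(F)\ge d^+-D(\mathbf 1)=\underline b-b_0. \tag{8}
$$

If all bonuses are shifted by $z$, the equilibria become the points of $\Gamma(F)$ with $d-D(q)=z$.

If $z>e(F)$, no equilibrium has $q\ne\mathbf 1$. By (8), the shifted bonuses exceed $\underline b>0$, so full work is an equilibrium. The shifted policy therefore fully implements work.

If $z<e(F)$, choose $(d,q)\in\Gamma(F)$ with $q\ne\mathbf 1$ and $d-D(q)>z$. Consider the set of $(d',q')\in\Gamma(F)$ with $d'\le d$ and $q'\le q$. It is the graph of an upper hemicontinuous correspondence on $(-\infty,d]$ with nonempty compact convex values, so it is connected. On this set, $d'-D(q')$ is unbounded below. It therefore equals $z$ at some point, which is an equilibrium with $q'\ne\mathbf 1$.

This proves the formula for $b^\dagger$. It also shows that a fully implementing policy has $e(F)\le0$, and hence $b_0\ge\underline b$. A minimizing sequence has bounded means and is therefore tight, so a robustly optimal policy exists.

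*Step 2: finite approximation.* Let $F_n$ put mass $1/n$ at each of the quantiles $0,1/n,\dots,(n-1)/n$ of $F$, with the zeroth quantile equal to $b_0$. Its mean is at most that of $F$, and the two distribution functions differ by at most $1/n$.

Take $(d,q)\in\Gamma(F_n)$ with $q\ne\mathbf 1$, so that $d\le d^+$. There is $(d,q')\in\Gamma(F)$ with $\|q-q'\|_\infty\le1/n$. We have $d-D(q')\le e(F)$, by definition if $q'\ne\mathbf 1$ and by (8) otherwise. Thus $e(F_n)\le e(F)+\omega(1/n)$, which completes (i).

*Step 3: dispersion.* The policy degenerate at zero has shortfall $\overline b$, so $\underline b\le b^\dagger\le\overline b$. If these bounds coincide, the requirement $b_0\ge\underline b$ gives the first claim of (ii).

Suppose $\underline b<\overline b$. Then $\lambda_t-D(Q^{t,1})<\overline b$ for every $t$. For the highest-cost type, the left side is $\underline b$. For any other type, $Q^{t,1}=Q^{t',0}$, where $t'$ has the next higher cost.

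Let $F$ pay $\delta$ with probability $1-\eta$ and zero otherwise, where $\delta$ is smaller than every gap between costs. Outside the intervals $[\lambda_t-\delta,\lambda_t]$, the profile $q$ is locally constant in $d$, so these intervals determine the shortfall. On such an interval, $q=Q^{t,z}$, with either $d=\lambda_t-\delta$ or $z\ge1-\eta$. Hence

$$
e(F)\le\max\Bigl\{\overline b-\delta,\ \max_t[\lambda_t-D(Q^{t,1})]+\omega(\eta)\Bigr\}.
$$

For small $\delta,\eta>0$, the right side is $\overline b-\delta$. So $b^\dagger\le\overline b-\eta\delta<\overline b$.

Finally, suppose that fully implementing policies $F_n$ converge to a point mass at $b$. Fix $t$ and $z\in(0,1)$, and choose $(d_n,q^n)\in\Gamma(F_n)$ with $q^n_t=z$. Then $d_n\to\lambda_t-b$. Because costs are distinct, $q^n\to Q^{t,z}$. Since $d_n\le D(q^n)$, we obtain $b\ge\lambda_t-D(Q^{t,z})$, and therefore $b\ge\overline b$. By Fatou's lemma, the means of $F_n$ cannot converge to $b^\dagger$. ∎

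### A.5 Proof of Theorem 2

We reduce from satisfiability with at most three literals per clause, which is NP-hard (Karp, 1972). Take a formula with $n$ variables in which no clause repeats a variable. We encode assignments as rare high bonuses, first for a convenient career value $\widehat D$. The last step approximates $\widehat D$ by primitives. Constants in $O(\cdot)$ are absolute.

*Step 1: encoding assignments.* For $\xi\in[0,1]^n$, define $z(\xi)\in\mathbb R_+^{3n}$ by

$$
(z_{3i-2},z_{3i-1},z_{3i})=(\xi_i,\,2-2\xi_i,\,\xi_i).
$$

List the following inequalities as $\sum_la_{lj}z_l\ge\theta_j$, for $j=1,\dots,J$:

- for $j=1$, the inequality $4\sum_lz_l\ge8n$;
- for each $i$, the *structural* inequalities $2z_{3i-2}+z_{3i-1}\ge2$ and $z_{3i-1}+2z_{3i}\ge2$;
- for each clause, the inequality that the sum of $2z_{3i}$ over its positive literals and $z_{3i-1}$ over its negative literals is at least $2$.

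Note that $a_{lj}\le2$ for $j\ge2$. For a sufficiently large absolute integer $\Gamma_0$, set

$$
P=J+1,\quad R=3nP,\quad \gamma=\frac1{\Gamma_0n^4R},\quad M=\frac{10nR}\gamma,\quad y_l=M-lP.
$$

The function

$$
\Theta(u)=\sum_{l,j}\frac{a_{lj}}8\bigl(1-2|u-y_l-j|\bigr)^+
$$

is a sum of nonoverlapping tents. It is 1-Lipschitz and supported in $[M-R,M]$. For a finite measure $\nu$ on $\mathbb R_+$ with finite mean, put

$$
\Phi(\nu,d)=\int\bigl[\Theta(y+d)-(y+d-M)^+\bigr]\,d\nu(y)
+\frac{\nu([M-d,\infty))^2}{8n}.
$$

Let $\nu_z=\sum_lz_l\delta_{y_l}$. Define *test points* in $[1,R-1]$ by

$$
d_j=j\quad(j\le J),\qquad d_{J+i}=(3i-2)P+\frac{4i-3}{8n}\quad(i\le n).
$$

Then

$$
\Phi(\nu_z,d_j)=\frac18\sum_la_{lj}z_l\quad(j\le J),\qquad
\Phi(\nu_{z(\xi)},d_{J+i})=C_{J+i}-\frac{\xi_i(1-\xi_i)}{8n}, \tag{9}
$$

where $C_{J+i}$ does not depend on $\xi$.

To check the second identity, note that no $y_l+d_{J+i}$ meets a tent, and that $y_l+d_{J+i}>M$ exactly when $l\le3i-2$. The mass and mean of each complete triple do not depend on $\xi$. The part that depends on $\xi$ is therefore $[(2i-2+\xi_i)^2-(4i-3)\xi_i]/(8n)$, as required.

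Set $C_j=\theta_j/8$ for $j\le J$. The quantity $\beta=\int y\,d\nu_{z(\xi)}$ is also independent of $\xi$, and lies in $[2n(M-R),2nM]$.

*Step 2: the career value.* Let $\eta=\gamma/(8n)$. Let $V$ be the sum, over all test points, of tents centered at $d_j$ with half-width $\eta$ and height $\beta+C_j-\gamma>0$. Let $1/\varepsilon$ be a large integer, fixed in Step 3, and define

$$
W(u)=\min\{u^+,M\}+\Theta(u)-\varepsilon V(u).
$$

When $\varepsilon\operatorname{Lip}(V)\le1$, this function is nondecreasing and 2-Lipschitz, and rises from $0$ to $M$ on $[0,M]$.

Put $D^\circ=25/(128n\varepsilon)$ and $Z=\frac49(D^\circ+M)$, with $\varepsilon$ small enough that $Z>M$. Give the abilities strictly decreasing *thresholds* $\tau_k$ and *weights* $w_k$ as follows.

| Ability $k$ | Threshold $\tau_k$ | Weight $w_k$ |
|---|---|---|
| $0$ | $\frac{11}9Z+M$ | $-Z$ |
| $1$ | $M$ | $0$ |
| $2,\dots,\bar k-1$ | midpoint of a cell | increment of $W$ on that cell |
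| $\bar k$ | $-D^\circ$ | $Z-M$ |

Here $[0,M]$ is cut into cells of length $\varepsilon^2/2$, and cells with zero increment are omitted. The weights sum to zero. For a large $c$, set

$$
\lambda_k=\tfrac52c+\tau_k,\qquad
\widehat D(q)=\frac{\frac54Z+\sum_kw_kq_k}{1-\frac{16}{25}q_1^2}>0.
$$

Then $\widehat D(\mathbf 1)=D^\circ+\tau_0$, so $\underline b=\frac52c-D^\circ$. The proof of Proposition 4 applies to any continuous career value, and in Steps 3–5 we apply it to $\widehat D$.

*Step 3: an estimate.* Write bonuses as $\underline b+y$ with $y\ge0$, and conjectured career values as $D^\circ+d$. Ability $k$ works if $y+d>\tau_k$ and shirks if $y+d<\tau_k$. For $d>-D^\circ$, every best-response profile $q$ has $q_{\bar k}=1$, so

$$
\widehat D(q)-D^\circ
=\frac{\sum_{k=2}^{\bar k-1}w_kq_k-Zq_0+q_1^2/(8n\varepsilon)}{1-\frac{16}{25}q_1^2}. \tag{10}
$$

The sum in the numerator is within $\varepsilon^2$ of $\mathbb E[W(y+d)]$.

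Suppose that $\mathbb E[y]\le\varepsilon(\beta+\gamma)$, and let $\nu$ be the distribution of $y$ divided by $\varepsilon$. Markov's inequality gives

$$
\nu([M-2R,\infty))\le\frac{2nM+\gamma}{M-2R}\le2n+\gamma. \tag{11}
$$

Take $d\in[0,R]$ and a best-response profile with $q_1=\Pr(y+d\ge M)$. By (11), $q_1\le3n\varepsilon$. We also have

$$
\min\{y+d,M\}=y+d-(y+d-M)^+,\qquad
|\mathbb E[V(y+d)]-V(d)|\le\operatorname{Lip}(V)\,\mathbb E[y].
$$

Substituting in (10) gives

$$
\widehat D(q)-D^\circ-d\le\mathbb E[y]+\varepsilon\bigl[\Phi(\nu,d)-V(d)\bigr]+\Omega\varepsilon^2. \tag{12}
$$

If $q_0=0$, the reverse inequality holds with $-\Omega\varepsilon^2$ in place of $\Omega\varepsilon^2$. Here $\Omega$ is bounded by a fixed polynomial in $n$ and $J$, independently of $\varepsilon$. Choose $1/\varepsilon$ polynomially large, so that $(\Omega+3)\varepsilon\le\gamma/4$ and the conditions of Step 2 hold.

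*Step 4: satisfiable formulas are cheap.* Let $\xi\in\{0,1\}^n$ satisfy the formula. Give $y$ the distribution $\varepsilon\nu_{z(\xi)}+(1-2n\varepsilon)\delta_0$, whose mean is $\varepsilon\beta$. We show that the shortfall is at most $\varepsilon^2$. Take a best-response profile $q\ne\mathbf 1$ at $d$. If $d\le M$, then $q_0=0$ because $\tau_0>2M$. There are four cases.

- If $d\le-D^\circ$, then $\widehat D(q)>0\ge D^\circ+d$.
- If $|d-d_j|\le\eta$ for some test point, no atom of $y+d$ meets $M$ as $d$ varies over this interval. By (9), $\Phi(\nu,d)\ge C_j-4n\eta=C_j-\gamma/2$. The reverse form of (12) gives $\widehat D(q)-D^\circ-d\ge\varepsilon\gamma/2-\Omega\varepsilon^2>0$.
- For any other $d\in(-D^\circ,M]$, we have $V(d)=0$. By (10) and the monotonicity of $W$, we get $\widehat D(q)-D^\circ\ge W(d)-\varepsilon^2\ge d-\varepsilon^2$.
- If $d>M$, all abilities except $0$ work, and $q\ne\mathbf 1$ forces $d\le\tau_0$. Thus $\widehat D(q)\ge\widehat D(\mathbf 1)\ge D^\circ+d$.

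By Proposition 4, $b^\dagger\le\underline b+\varepsilon\beta+\varepsilon^2$.

*Step 5: cheap policies yield satisfying assignments.* Suppose that $b^\dagger<\underline b+\varepsilon(\beta+\gamma)$. Some fully implementing policy then has $\mathbb E[y]\le\varepsilon(\beta+\gamma)$. By A.4, it has $y\ge0$ and nonpositive shortfall. Applying (12) at the test points gives

$$
\Phi(\nu,d_j)\ge C_j-3\gamma\quad\text{for all }j\le J+n. \tag{13}
$$

Restrict $\nu$ to $[M-2R,\infty)$, which does not affect (13). By (11), its total mass is now at most $2n+\gamma$.

Let $\rho(y)=\min\{\frac14,\min_l|y-y_l|\}$. The tents with $j=1$ have height $\frac12$, and all others have height at most $\frac14$. Therefore

$$
\Phi(\nu,1)\le\int\Bigl[\Theta(y+1)+\tfrac38\mathbf 1\{y+1\ge M\}\Bigr]d\nu
\le\frac12\int(1-\rho)\,d\nu.
$$

Since $C_1=n$, inequality (13) gives $\int\rho\,d\nu\le7\gamma$.

Put $z_l=\nu((y_l-\frac14,y_l+\frac14))$, and replace $\nu$ by $\nu_z$. This discards mass at most $28\gamma$ and moves the rest a total distance of at most $7\gamma$. The integral term of $\Phi$ therefore falls by at most $O(\gamma)$. Every $y_l+d_j$ is at least $1/(8n)$ away from $M$, so the mass $\nu([M-d_j,\infty))$ changes by at most $56n\gamma$. Hence

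$$
\Phi(\nu_z,d_j)\ge C_j-O(n\gamma)\quad\text{for all }j\le J+n.
$$

By (9), the $2n$ structural inequalities hold up to $O(n\gamma)$. Their left sides sum to $2\sum_lz_l\le4n+2\gamma$, and their right sides sum to $4n$. Each is therefore an equality up to $O(n^2\gamma)$.

Set $\xi_i=(1-z_{3i-1}/2)^+$. The vectors $z$ and $z(\xi)$ differ by $O(n^2\gamma)$ in each coordinate, so

$$
\Phi(\nu_{z(\xi)},d_j)\ge C_j-O(n^3R\gamma)\quad\text{for all }j\le J+n.
$$

By (9) again, $\xi_i(1-\xi_i)=O(1/\Gamma_0)$ for every $i$, and every clause inequality holds at $z(\xi)$ up to $O(1/\Gamma_0)$. For large $\Gamma_0$, rounding $\xi$ gives a satisfying assignment.

*Step 6: primitives.* For a small rational $\zeta>0$, set $\mu^0_k=\zeta w_k/(k-1)>0$ for $k\ne1$, and give ability $1$ the remaining probability. Because the weights sum to zero, mean ability is $1$. Let

$$
p_k=\frac c{\lambda_k},\qquad p_{00}=0,\qquad
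p_{0k}=\frac1{2(1-\mu^0_0)}\ \ (k\ge1),\qquad
v(\mu)=\frac5{8\zeta}\sum_kk\mu_k.
$$

Then $p_k$ is strictly increasing and $p_{0k}$ is nondecreasing. The probability of success is $S=\frac12+\sum_k\mu^0_kp_kq_k$. For a linear valuation, the career value is the covariance between market value and success, divided by $S(1-S)$. Here this gives

$$
D(q)=\frac{\frac52\bigl(Zp_{01}+\sum_kw_kp_kq_k\bigr)}{1-4\bigl(\sum_k\mu^0_kp_kq_k\bigr)^2}.
$$

We have $|p_k-\frac25|=O(Z/c)$, $1-\mu^0_1=O(Z\zeta)$ and $\sum_k|w_k|=2Z$. Therefore

$$
\|D-\widehat D\|_\infty=O\bigl(Z^2(\zeta+1/c)\bigr).
$$

Choose $c$ and $1/\zeta$ polynomially large, so that this error is at most $\varepsilon^2$, all probabilities are admissible, and $\max D<\min_k\lambda_k$. The function $D$ increases in $q_k$ for $k\ge1$. It decreases in $q_0$, because the logarithmic derivative of its numerator in $q_0$ is negative and bounded away from zero, while that of its denominator is $O(Z\zeta)$.

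By Proposition 4(i), replacing $\widehat D$ with $D$ changes $b^\dagger$ by at most $\varepsilon^2$. Steps 4 and 5 then show that the formula is satisfiable if and only if

$$
b^\dagger\le B:=\tfrac52c-D^\circ+\varepsilon(\beta+\gamma/2).
$$

There are polynomially many abilities, and all primitives are rational numbers computable in polynomial time. ∎
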